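# Large deviation principles for the voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full large deviation principle (LDP) for the occupation time of a site in the voter model on $\mathbb Z^d$, for every $d\ge2$. In dimensions 2, 3 and 4 only the order of decay was known. The rate function is the value of a convex variational problem for $d=2,3$, and is explicit for $d=4$. We also prove an LDP at speed $N^{d-2}$ for spatial averages under the extremal invariant measures.

## 1. Introduction

In the voter model $(\eta_s)$ on $\{0,1\}^{\mathbb Z^d}$, site $x$ flips at rate
$$c_x(\eta)=\frac1{2d}\sum_{y\sim x}1\{\eta(y)\ne\eta(x)\}.$$
Fix $\rho\in(0,1)$. We consider two cases.

- *Product case* ($d\ge2$): $\eta_0$ has the Bernoulli law $\nu_\rho$.
- *Stationary case* ($d\ge3$): the process runs for all real times under the extremal invariant law $\mu_\rho$ of density $\rho$.

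Let $T_t=\int_0^t\eta_s(0)\,ds$, and put
$$b_t=\log t\ \ (d=2),\qquad \sqrt t\ \ (d=3),\qquad t/\log t\ \ (d=4),\qquad t\ \ (d\ge5).$$

### Previous results

Cox and Griffeath [CG] proved the law of large numbers and the central limit theorem for $T_t$. Bramson, Cox and Griffeath [BCG] proved that, in the product case with $d\ge3$ and $\rho<\alpha<1$,
$$e^{-C_1b_t}\le \mathbb P(T_t\ge\alpha t)\le e^{-C_2b_t}$$
for large $t$, with constants that do not match. For $d=2$ they proved the upper bound, and Maillard and Mountford [MM] proved the lower bound. Dornic and Godrèche [DG] predicted that for $d=2$ there is an exact exponent, which diverges as $\alpha\to1$.

Gärtner, den Hollander and Maillard [GHM, Section 5] record the problem: "A full large deviation principle is expected to hold for $d\ge3$, but this has not been established." I know of no later solution.

For spatial averages under $\mu_\rho$, Gaussian fluctuations are known [BG, Z], and the large deviations are known not to be of volume order [LS]. I know of no earlier LDP at the correct speed.

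### New results

Let $\gamma_d$ be the escape probability of simple random walk. Put $\kappa=\gamma_d$ for $d\ge3$, $\kappa=\pi$ for $d=2$, and $\chi(u)=u(1-u)$. Let $\mathsf P_s$ and $\mathsf p_s$ be the semigroup and kernel of $\frac1{2d}\nabla^2$ on $\mathbb R^d$.

Set $J=(0,1)$ in the product case, $J=(-\infty,1)$ in the stationary case, and $D=J\times\mathbb R^d$. For $j\in L^2(D)$, let $u^j$ be the solution of $\partial_su=\frac1{2d}\nabla^2u+j$ started from $\rho$. Precisely, it is the distribution defined by
$$\langle u^j-\rho,\psi\rangle=\langle j,\mathsf R\psi\rangle,\qquad (\mathsf R\psi)_r=\int_r^1\mathsf P_{s-r}\psi_s\,ds,\qquad\psi\in C_c^\infty(D).$$
If $u^j$ is a function with values in $[0,1]$, define
$$\mathcal A(j)=\int_D\frac{j^2}{4\kappa\,\chi(u^j)},$$
with $0/0=0$. Otherwise put $\mathcal A(j)=\infty$.

For $d=2,3$, the function $\mathsf g(r,z)=\int_{r\vee0}^1\mathsf p_{s-r}(z)\,ds$ lies in $L^2(D)$. The number $\rho+\langle j,\mathsf g\rangle$ represents $\int_0^1u^j(s,0)\,ds$.

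**Theorem 1.** In both cases, $T_t/t$ satisfies the LDP on $[0,1]$ at speed $b_t$. The rate function $I_d$ is convex, is finite on $(0,1)$, and vanishes only at $\rho$. In particular,
$$\lim_{t\to\infty}b_t^{-1}\log\mathbb P(T_t\ge\alpha t)=-I_d(\alpha)\qquad(\rho<\alpha<1).$$

1. For $d=2,3$,
$$I_d(\alpha)=\inf\{\mathcal A(j):\rho+\langle j,\mathsf g\rangle=\alpha\}.$$
Moreover, $I_2(\alpha)\to\infty$ as $\alpha\to0$ or $1$.
2. For $d=4$, in both cases,
$$I_4(\alpha)=\frac{\pi^2}{4\gamma_4}\left(\arcsin\sqrt\alpha-\arcsin\sqrt\rho\right)^2.$$
3. For $d\ge5$, the two cases have the same rate function.

**Theorem 2.** Let $f_1,\dots,f_n\in C_c(\mathbb R^d)$. Put $a=N^{d-2}$ for $d\ge3$ and $a=\log N^2$ for $d=2$. In both cases, the vector
$$\Big(N^{-d}\sum_xf_i(x/N)\,\eta_{N^2}(x)\Big)_{i\le n}$$
satisfies the LDP at speed $a$, with the good convex rate function
$$y\mapsto\inf\Big\{\mathcal A(j):\ \rho\int f_i+\langle j,\mathsf P_{1-\cdot}f_i\rangle=y_i\text{ for all }i\Big\}.$$
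In the stationary case this is an LDP for $\mu_\rho$ itself.

The new content is Theorem 1 for $d=2,3,4$ and Theorem 2. The case $d\ge5$ is essentially the subadditivity argument of [LS], included for completeness. For the persistence probability $\mathbb P(T_t=t)$, an LDP gives only an upper bound, and we claim no more.

### Method

Our scaling follows the work of Tamura and Zagrebnov [TZ] on the condensed Bose gas. They test the field against $N^{-2}f(\cdot/N)$ and find a log-Laplace functional of order $N^{d-2}$. At this strength the microscopic fluctuations contribute only their mean, which is a trace, because the remainder is controlled by a lower-order Hilbert–Schmidt norm. What survives is a continuum problem for the Green operator.

The voter model has no determinant formula, but Lemma 3 gives a loosely analogous decomposition. It splits the microscopic noise intensity into a mean term and a remainder with an $L^2$-small kernel.

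Other ideas we borrow are exponential martingales and tilted dynamics from [KOV], and the analysis of the voter martingale's bracket by duality from [PS, CDP]. The logarithmic radial profile used for $d=4$ comes from [CLL], where an arcsine rate function appears for planar symmetric exclusion.

## 2. General estimates

Write $t=N^2\to\infty$. Let $\Delta$, $P_s$ and $p_s$ be the generator, semigroup and kernel of rate-one simple random walk. Put $g_s=\int_0^sp_r\,dr$ and $G=g_\infty$. We use the local central limit theorem and the bound $p_s(x)\le C(1+s)^{-d/2}$ freely.

A *kernel* is a function of $(s,x)\in t\bar J\times\mathbb Z^d$. We write $\iint$ for $\int_{tJ}ds\sum_x$, and $\|\cdot\|_p$ for the corresponding norms. Inside integrals, $c$ means $c_x(\eta_s)$.

### Martingales

Since $(1-2\eta(x))c_x(\eta)=\Delta\eta(x)$, the formula
$$dM_s(x)=d\eta_s(x)-\Delta\eta_s(x)\,ds$$
defines orthogonal martingales, with jumps $\pm1$ occurring at rate $c_x\le1$. Write $M(K)=\sum_x\int_{tJ}K\,dM(x)$.

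Suppose $K$ is predictable and $|K|\le\bar K$ for a deterministic $\bar K\in L^2\cap L^\infty$. The exponential martingale and the inequality $e^z-1-z\le\frac12z^2e^{|z|}$ give
$$\mathbb E\exp\Big(M(K)-\tfrac12e^{\|\bar K\|_\infty}\iint K^2c\Big)\le1.\tag{1}$$
For unbounded supports, truncate and use Fatou's lemma.

For a deterministic kernel $\phi$, set $Z(\phi)=M(\phi)$ in the stationary case. In the product case set
$$Z(\phi)=M(\phi)+\sum_x\phi(0,x)(\eta_0(x)-\rho).$$
Duhamel's formula gives, for $s'\le s$,
$$P_{s-s'}\eta_{s'}(x)-\rho=Z(\phi),\qquad\phi(r,y)=p_{s-r}(x-y)1\{r\le s'\}.\tag{2}$$
In the stationary case, start the formula at time $s_0$ and let $s_0\to-\infty$. The initial term vanishes in $L^2$ because the covariances of $\mu_\rho$ tend to zero. Integrating in time gives
$$T_t-\rho t=Z(g^t),\qquad g^t(r,y)=\int_{r\vee0}^tp_{s-r}(y)\,ds.\tag{3}$$

### Splitting the flip rate

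Define
$$(\sigma,\ell)=(\gamma_d,\ \log\log t)\quad(d\ge3),\qquad(\sigma,\ell)=\Big(\frac\pi{\log t},\ \frac t{\log^4t}\Big)\quad(d=2).$$
In the product case, call the times in $[0,\ell)$ *early*. In the stationary case no time is early. Put $v_s=P_\ell\eta_{s-\ell}$ at non-early times and $v_s=\rho$ at early times.

Let $\Gamma(r)$ be the probability that two independent walks started at neighbouring sites have not met by time $r$. Classically, $\Gamma(r)\to\gamma_d$ for $d\ge3$, and $\Gamma(r)\sim\pi/\log r$ for $d=2$.

**Lemma 3.** At non-early times,
$$c_x(\eta_s)=2\sigma\chi(v_s(x))+o(\sigma)+M(k_{s,x}).\tag{4}$$
The error is uniform in $s$, $x$ and the trajectory. The kernel $k_{s,x}$ is predictable and satisfies
$$|k_{s,x}(r,y)|\le q_{s-r}(x-y)1\{s-\ell<r\le s\},$$
where $q_r\ge0$ is deterministic and $\sum_yq_r(y)=2$.

Consequently, if $w\in L^1\cap L^\infty$ is deterministic and vanishes at early times, then
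$$\iint w\,[c-2\sigma\chi(v)]=o(\sigma)\|w\|_1+M(K_w).\tag{5}$$
Here $K_w$ is predictable and has a deterministic majorant $\bar K_w$ with $\|\bar K_w\|_p\le2\ell\|w\|_p$ for $1\le p\le\infty$.

*Proof.* Let $X,Y$ be independent walks started at $x$ and at a uniformly chosen neighbour of $x$. Let $\vartheta$ be their meeting time. By duality with coalescing walks,
$$\Psi_r(\eta):=\mathbb E_\eta c_x(\eta_r)=\Pr\big(\eta(X_r)\ne\eta(Y_r),\ \vartheta>r\big).$$
Let $\partial_y\Psi_r$ be the change in $\Psi_r$ when $\eta(y)$ goes from 0 to 1. Then
$$|\partial_y\Psi_r|\le\Pr(X_r=y)+\Pr(Y_r=y)=:q_r(x-y).$$
Itô's formula and the backward equation give
$$c_x(\eta_s)-\Psi_\ell(\eta_{s-\ell})=\sum_y\int_{s-\ell}^s\partial_y\Psi_{s-r}(\eta_{r-})\,dM_r(y).$$

It remains to evaluate $\Psi_\ell$. Put $\ell'=\ell/\log^4\ell$. Both $\Gamma(\ell')$ and $\Gamma(\ell)$ equal $\sigma+o(\sigma)$, so replacing $\{\vartheta>\ell\}$ by $\{\vartheta>\ell'\}$ costs $o(\sigma)$.

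By Chebyshev's inequality, both walks are within $\sqrt\ell/\log\ell$ of $x$ at time $\ell'$, except with probability $O(\log^{-2}\ell)=o(\sigma)$. Given such positions, the local central limit theorem shows that the law of $(X_\ell,Y_\ell)$ is within $o(1)$ of $p_\ell(\cdot-x)^{\otimes2}$ in total variation. Hence
$$\Psi_\ell(\eta)=2\sigma\chi(P_\ell\eta(x))+o(\sigma)$$
uniformly in $\eta$. This proves (4). Fubini's theorem and Young's convolution inequality give (5). ∎

Given a speed $b=b(t)\to\infty$, call a family of deterministic kernels $H$ *admissible* if
$$\sigma\|H\|_2^2=O(b),\qquad\ell\|H\|_\infty=o(\sigma),\qquad\ell\sup_{s\text{ early}}\sum_xH(s,x)^2=o(b).\tag{6}$$
Admissible families form a vector space.

### The estimate for upper bounds

**Proposition 4.** Suppose that, along a sequence $t\to\infty$, events $A_t$ satisfy $-b^{-1}\log\mathbb P(A_t)\to\mathcal I<\infty$. Put $\mathbb Q=\mathbb P(\cdot\mid A_t)$ and $\bar v=\mathbb E_{\mathbb Q}v$. Then, for every admissible $H$,
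$$\mathbb E_{\mathbb Q}Z(H)\le\mathcal Ib+\sigma\iint H^2\chi(\bar v)+o(b),\tag{7}$$
$$\limsup b^{-1}|\mathbb E_{\mathbb Q}Z(H)|\le\big(\mathcal I\,\limsup\sigma\|H\|_2^2/b\big)^{1/2}.\tag{8}$$

*Proof.* By Jensen's inequality, $\mathbb Ee^Y\le1$ implies $\mathbb E_{\mathbb Q}Y\le-\log\mathbb P(A_t)$. Apply this to (1), using Hoeffding's lemma and (6) for the initial term of $Z$. We obtain
$$\mathbb E_{\mathbb Q}Z(H)\le\mathcal Ib+\big(\tfrac12+o(1)\big)\,\mathbb E_{\mathbb Q}\iint H^2c+o(b).$$

Early times contribute $o(b)$ to the integral. At the other times use (5) with $w=H^2$. By (6), we have $\|\bar K_w\|_\infty\to0$ and
$$\|\bar K_w\|_2^2\le4\ell^2\|H\|_\infty^2\|H\|_2^2=o(b).$$
Applying (1) to $\lambda K_w$ therefore gives $\lambda\mathbb E_{\mathbb Q}M(K_w)\le\mathcal Ib+o(b)$ for every fixed $\lambda>0$. Thus $\limsup b^{-1}\mathbb E_{\mathbb Q}M(K_w)\le0$. Concavity gives $\mathbb E_{\mathbb Q}\chi(v)\le\chi(\bar v)$, and (7) follows.

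For (8), apply (7) to $\pm\lambda H$, use $\chi\le1/4$, and optimize over $\lambda$. ∎

### The estimate for lower bounds

A *tilt* is an admissible $H$ that vanishes at early times and has bounded support for each $t$. Its *tilted law* $\mathbb Q$ agrees with $\mathbb P$ before that support and has flip rates
$$c_x(\eta)\,\big[1+(1-2\eta(x))H(s,x)\big].$$
Write $\mathcal Gw(s,x)=\int_{r\in tJ,\,r<s}P_{s-r}w_r(x)\,dr$.

**Proposition 5.** Let $H$ be a tilt with $\sigma\|\mathcal G|H|\|_\infty=O(1)$. Let $u$ be a deterministic $[0,1]$-valued kernel, and put $e=\mathbb E_{\mathbb Q}|v-u|$.

(a) Uniformly in $(s,x)$,
$$e\le\big|\rho+2\sigma\mathcal G[H\chi(u)]-u\big|+2\sigma\mathcal G[|H|e]+o(1).$$

(b) If $\sigma\iint H^2e=o(b)$, then the relative entropy satisfies
$$\operatorname{Ent}(\mathbb Q\mid\mathbb P)=\sigma\iint H^2\chi(u)+o(b),$$
and for every admissible $H'$,
$$\mathbb E_{\mathbb Q}\Big|Z(H')-2\sigma\iint H'H\chi(u)\Big|=o(b).$$

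*Proof.* Under $\mathbb Q$ we have $dM=d\tilde M+Hc\,ds$, where the $\tilde M(x)$ are orthogonal martingales with brackets at most $2c\,ds$. Hence
$$\mathbb E_{\mathbb Q}|M(K_w)|\le\sqrt2\|\bar K_w\|_2+\|H\|_\infty\|\bar K_w\|_1.$$
By (5) and (6),
$$\mathbb E_{\mathbb Q}\Big|\iint w\,[c-2\sigma\chi(v)]\Big|\le o(\sigma)\|w\|_1+3\ell\|w\|_2.\tag{9}$$

At non-early times, (4) gives $\mathbb E_{\mathbb Q}c\le\sigma/2+o(\sigma)+2\ell\|H\|_\infty\le\sigma$. At early times, duality gives $\mathbb E_{\mathbb Q}c_x(\eta_s)\le\Gamma(s)$.

For a bounded deterministic $\phi\in L^2$, write $M(\phi)=\tilde M(\phi)+\iint\phi Hc$. Bound the martingale and the initial term in $L^2$, and apply (9) to $w=\phi H$. This gives
$$\mathbb E_{\mathbb Q}\Big|Z(\phi)-2\sigma\iint\phi H\chi(v)\Big|\le C\big(\sigma\|\phi\|_2^2+\mathcal E(\phi)\big)^{1/2}+o(\sigma)\|\phi H\|_1,\tag{10}$$
where
$$\mathcal E(\phi)=\Big(1+\int_0^\ell\Gamma\Big)\sup_{r\text{ early}}\sum_y\phi(r,y)^2.$$

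(a) The claim is trivial at early times. Otherwise take $\phi$ from (2) with $s'=s-\ell$, so that $Z(\phi)=v_s(x)-\rho$. Then
$$\sigma\|\phi\|_2^2\le\sigma\int_\ell^{t|J|}p_{2r}(0)\,dr\to0,\qquad\mathcal E(\phi)\le\Big(1+\int_0^\ell\Gamma\Big)p_{2\ell}(0)\to0.$$
For $d=2$ these limits use $\log(t/\ell)=o(\log t)$ and $\Gamma(r)\to0$. Also $\sigma\|\phi H\|_1=O(1)$ by hypothesis. The times in $(s-\ell,s)$ contribute $O(\sigma\ell\|H\|_\infty)=o(1)$ to $2\sigma\mathcal G[H\chi(v)]$. Therefore
$$\mathbb E_{\mathbb Q}\big|v-\rho-2\sigma\mathcal G[H\chi(v)]\big|\to0$$
uniformly. Since $\chi$ is 1-Lipschitz on $[0,1]$, (a) follows.

(b) For $\phi=H'$, the right side of (10) is $O(\sqrt b)+o(b)$. With $h=(1-2\eta)H$, Girsanov's formula gives
$$\operatorname{Ent}(\mathbb Q\mid\mathbb P)=\mathbb E_{\mathbb Q}\iint c\,[(1+h)\log(1+h)-h]=\big(\tfrac12+o(1)\big)\mathbb E_{\mathbb Q}\iint H^2c.$$
By (9), this equals $\sigma\mathbb E_{\mathbb Q}\iint H^2\chi(v)+o(b)$. In both formulas we may replace $v$ by $u$, because Cauchy–Schwarz and $e\le1$ give $\sigma\iint|H'H|e=o(b)$. ∎

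We will combine (b) with the standard entropy inequality
$$\log\mathbb P(A)\ge-\frac{\operatorname{Ent}(\mathbb Q\mid\mathbb P)+\log2}{\mathbb Q(A)}.\tag{11}$$

## 3. Theorem 2, and Theorem 1 for $d=2,3$

In this section the speed is $b=a$, so that $\sigma a=\kappa N^{d-2}$. For a function $h$ on $D$, write $h^N(s,x)=h(s/t,x/N)$.

Say that a family of kernels $\phi$ has *profile* $\varphi$ if $a\phi$ is admissible and $N^d\phi(ts,\lfloor Nz\rfloor)\to\varphi(s,z)$ in $L^2(D)$. In that case $\sigma\|a\phi\|_2^2/a\to\kappa\|\varphi\|_2^2$.

**Lemma 6.**

1. For $h\in C_c(\bar D)$, the kernel $N^{-d}h^N$ has profile $h$.
2. For $f\in C_c(\mathbb R^d)$, the kernel $\phi_r=N^{-d}P_{t-r}[f(\cdot/N)]$ has profile $\mathsf P_{1-\cdot}f$.
3. For $\psi\in C_c^\infty(D)$, the kernel $\phi_r=N^{-d-2}\int_{(r+\ell)\wedge t}^tP_{s-r}\psi^N_s\,ds$ has profile $\mathsf R\psi$.
4. For $d=2,3$, the kernel $g^t/t$ has profile $\mathsf g$.

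*Proof.* For each $s>0$, the function $N^dp_{ts}(\lfloor N\cdot\rfloor)$ converges to $\mathsf p_s$ in $L^1$ and $L^2$, and its $L^2$ norm is at most $Cs^{-d/4}$. Dominated convergence then gives convergence of each rescaled kernel in $L^2(\mathbb R^d)$ at every fixed time $r\in J$. In item 4 this uses $d/4<1$.

These spatial norms are bounded by $C(1+|r|)^{-d/4}$. This bound is square integrable on $J$, because $d\ge3$ when $J$ is unbounded. Convergence in $L^2(D)$ follows, and so does the first condition in (6).

In all four items, $\|a\phi\|_\infty\le C/N$ for $d\ge3$, and $\|a\phi\|_\infty\le Ct^{-1}\log^2t$ for $d=2$. This gives the second condition. The third follows from the second and the bound $\sup_r\sum_y|\phi(r,y)|\le C$. ∎

**Proposition 7.** If $\phi^1,\dots,\phi^n$ have profiles $\varphi^1,\dots,\varphi^n$, then $Y=(Z(\phi^i))_i$ satisfies the LDP at speed $a$, with the good convex rate function
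$$\mathcal J(y)=\inf\{\mathcal A(j):\langle j,\varphi^i\rangle=y_i\text{ for all }i\}.$$

*Proof.* **The rate function.** The set $\{j:0\le u^j\le1\}$ is convex and weakly closed. On this set,
$$\mathcal A(j)=\sup_{h\in C_c^\infty(D)}\Big\{\langle j,h\rangle-\kappa\int h^2\chi(u^j)\Big\}.\tag{12}$$
One inequality is pointwise. For the other, extend the supremum to $L^2$ and take $h=j/(2\kappa(\chi(u^j)+\varepsilon))$ with $\varepsilon\downarrow0$.

The map $u\mapsto\int h^2\chi(u)$ is concave and weak-* upper semicontinuous on $[0,1]$-valued functions. So $\mathcal A$ is convex and weakly lower semicontinuous. Since $\mathcal A(j)\ge\|j\|_2^2/\kappa$, its level sets are weakly compact. Hence $\mathcal J$ is good and convex.

**Upper bound.** Let $\mathcal C\subset\mathbb R^n$ be closed and convex. Take any sequence along which $-a^{-1}\log\mathbb P(Y\in\mathcal C)\to\mathcal I<\infty$, and put $\mathbb Q=\mathbb P(\cdot\mid Y\in\mathcal C)$. By (8),
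$$\limsup|\mathbb E_{\mathbb Q}Z(\phi)|\le\sqrt{\kappa\mathcal I}\,\|\varphi\|_2$$
whenever $\phi$ has profile $\varphi$.

Pass to a subsequence along which $\mathbb E_{\mathbb Q}Z(N^{-d}h^N)$ converges for every $h$ in a countable $L^2$-dense subset of $C_c^\infty(D)$. The displayed bound and the Riesz theorem give $j\in L^2(D)$ such that
$$\mathbb E_{\mathbb Q}Z(\phi)\to\langle j,\varphi\rangle\quad\text{whenever }\phi\text{ has profile }\varphi.$$
Since $\mathbb E_{\mathbb Q}Y\in\mathcal C$, we have $(\langle j,\varphi^i\rangle)_i\in\mathcal C$.

For $\phi$ as in Lemma 6(3) and large $N$, formula (2) gives $Z(\phi)=N^{-d-2}\iint\psi^N(v-\rho)$. Thus $\bar v(ts,\lfloor Nz\rfloor)\to u^j$ as distributions. It follows that $0\le u^j\le1$ and that the convergence is weak-*.

Apply (7) with $H=aN^{-d}h^N$. Upper semicontinuity gives
$$\langle j,h\rangle\le\mathcal I+\kappa\int h^2\chi(u^j).$$
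By (12), $\mathcal I\ge\mathcal A(j)\ge\inf_{\mathcal C}\mathcal J$. This is the upper bound for closed convex sets.

A closed set disjoint from the compact convex set $\{\mathcal J\le\lambda\}$ is covered by finitely many closed half-spaces that are also disjoint from it. To see this, use $2n$ half-spaces outside a large cube, and separation and compactness inside it. The upper bound for all closed sets follows.

**Approximation.** Call $j$ *regular* if it is smooth and compactly supported in $\bar D$, it vanishes near $s=0$ in the product case, and $u^j$ stays in a compact subset of $(0,1)$. We claim that every $j$ of finite action is an $L^2$ limit of regular $j_m$ with $\limsup\mathcal A(j_m)\le\mathcal A(j)$.

First replace $j$ by $(1-\varepsilon)j$. By convexity this does not increase the action, and it keeps $u^j$ away from 0 and 1.

Next, in the product case, extend $j$ by 0 and $u^j$ by $\rho$ to negative times. Let $\zeta$ be a smooth probability density with small compact support in $(0,\infty)\times\mathbb R^d$, close to the origin. Then $u^{\zeta*j}=\zeta*u^j$. Joint convexity of $(y,u)\mapsto y^2/\chi(u)$ gives $\mathcal A(\zeta*j)\le\mathcal A(j)$.

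Finally, the space-time convolution $\zeta*\mathsf p$ has spatial $L^2$ norm at most $C_\zeta(1+s)^{-d/4}$ at time $s$. Hence
$$\|u^{\zeta*j'}-\rho\|_\infty\le C_\zeta\|j'\|_2\qquad\text{for all }j'\in L^2(D).$$
Therefore $\zeta*(j1_{\{|s|+|z|\le m\}})\to\zeta*j$ in $L^2$, and the corresponding solutions converge uniformly. These functions are regular for large $m$, and their actions converge to $\mathcal A(\zeta*j)$. This proves the claim.

**Lower bound.** Let $j$ be regular, and set
$$u=u^j,\qquad h=\frac j{2\kappa\chi(u)},\qquad H=aN^{-d}h^N.$$
Then $H$ is a tilt. It satisfies $\sigma|H|\le C/t$ and vanishes before some time $s_0t$, with $s_0\in\bar J$ fixed.

We have $2\sigma H\chi(u^N)=j^N/t$. The central limit theorem and uniform continuity of $j$ give
$$\rho+2\sigma\mathcal G[H\chi(u^N)]=u^N+o(1)$$
uniformly. Proposition 5(a), applied with $u^N$, yields
$$\sup_xe(s,x)\le o(1)+\frac Ct\int_{s_0t}^s\sup_xe(r,x)\,dr\qquad(s_0t\le s\le t).$$
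By Gronwall's lemma, $e\to0$ uniformly on the support of $H$.

Proposition 5(b) now shows that $Y\to(\langle j,\varphi^i\rangle)_i$ in $\mathbb Q$-probability, and that
$$a^{-1}\operatorname{Ent}(\mathbb Q\mid\mathbb P)\to\kappa\int h^2\chi(u)=\mathcal A(j).$$
Inequality (11) and the approximation step give the lower bound for open sets. ∎

Theorem 2 follows from Proposition 7, formula (2) and Lemma 6(2). For $d=2,3$ we have $a=b_t$, so (3) and Lemma 6(4) give the LDP and the formula in Theorem 1(1).

It remains to check the stated properties of $I_2$ and $I_3$. Since $\mathcal A(j)\ge\|j\|_2^2/\kappa$,
$$I_d(\alpha)\ge\frac{(\alpha-\rho)^2}{\kappa\|\mathsf g\|_2^2}.$$
For $\alpha\in(0,1)$, choose $u$ with values in $(0,1)$ such that $u-\rho\in C_c^\infty((0,1)\times\mathbb R^d)$ and $\int_0^1u(s,0)\,ds=\alpha$. Then $j=(\partial_s-\frac1{2d}\nabla^2)u$ has finite action, so $I_d(\alpha)<\infty$.

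Now let $d=2$, and suppose that $\mathcal A(j)<\infty$ and $\langle j,\mathsf g\rangle=1-\rho$. Put
$$\mathsf g^\delta(r,z)=1_{\{r<\delta\}}\int_r^\delta\mathsf p_{s-r}(z)\,ds.$$
By scaling, $\|\mathsf g^\delta\|_2=\delta\|\mathsf g\|_2$. The function $\mathsf g-\mathsf g^\delta$ is an $L^2$ limit of functions $\mathsf R\psi$ with $\psi\ge0$ and $\int\psi=1-\delta$. So $u^j\le1$ implies $\langle j,\mathsf g-\mathsf g^\delta\rangle\le(1-\rho)(1-\delta)$. Consequently
$$(1-\rho)\delta\le\langle j,\mathsf g^\delta\rangle\le\delta\|\mathsf g\|_2\,\|j1_{\{r<\delta\}}\|_2,$$
which fails for small $\delta$. Hence $I_2(1)=\infty$, and by symmetry $I_2(0)=\infty$. Lower semicontinuity gives the divergence at both endpoints.

## 4. Dimension four

Here all spatial scales between 1 and $\sqrt t$ contribute. Put
$$L=\log t,\qquad b=t/L,\qquad\beta=4\gamma_4/\pi^2.$$
We use the Green function expansion [LL, Theorem 4.3.1]
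$$G(x)=2\pi^{-2}|x|^{-2}+O(|x|^{-4}).\tag{13}$$
Define
$$\tau(x)=\frac1L\log\frac{G(0)}{G(x)},\qquad B=\{\tau\le1\},\qquad\omega=\frac{\pi^2}{4L}G^21_B.$$
By (13), uniformly in $r\in[0,1]$,
$$\sum_{\tau(x)\le r}\omega(x)=r+O(1/L).\tag{14}$$

For a continuous function $F$ on $[0,1]$, let
$$H_F(s,x)=L^{-1}G(x)F(\tau(x))1_B(x)1_{[0,t]}(s).$$
On $[0,t]$ we have $\sigma H_F^2=\beta L^{-1}\omega F(\tau)^2$. Also $\|H_F\|_\infty=O(1/L)$, so $H_F$ is admissible.

**Lemma 8.**

(a) The kernel $g^t/L$ is admissible, and $\|g^t/L-H_1\|_2^2=o(b)$.

(b) If $F$ is smooth, vanishes near 1, and is extended by zero, then
$$-\Delta[GF(\tau)]=F(0)\delta_0+\omega F'(\tau)+R,\qquad\sum_x|R(x)|=O(1/L).$$

(c) Uniformly in $x\in\mathbb Z^4$,
$$\sum_y\Big|G(x-y)-G(y)1\{\tau(y)\ge\tau(x)\}\Big|\frac{\omega(y)}{G(y)}=O(1/L).$$

*Proof.* (a) For $0<r\le t$ we have $g^t(t-r,\cdot)=g_r$ and $0\le G-g_r\le\min(G,C/r)$. Hence
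$$\sum_B(G-g_r)^2\le C(1+\log(t/r)).$$
Outside $B$ we have $g_r\le G(0)/t$. Since $\sum g_r\le t$, this gives $\sum_{B^c}g_r^2\le G(0)$.

In the stationary case, negative times contribute
$$\int_0^t\!\int_0^t\!\int_0^\infty p_{r+r'+2s}(0)\,ds\,dr\,dr'=O(t)$$
to $\|g^t\|_2^2$. Altogether, $\|g^t-LH_1\|_2^2=O(t)$. Admissibility follows, using also $g^t\le G(0)$ and $\sum g_t^2=O(L)$.

(b) Write $GF(\tau)=\Phi(G)$, where $\Phi(z)=zF(L^{-1}\log(G(0)/z))$. Then
$$\Phi'=F-\frac{F'}L,\qquad\Phi''=-\frac{F'}{Lz}+\frac{F''}{L^2z},\qquad|\Phi'''|\le\frac C{Lz^2}.$$
We have $\Delta G=-\delta_0$, and (13) gives
$$\frac18\sum_{y\sim x}(G(y)-G(x))^2=\frac{\pi^2}2G(x)^3+O((1+|x|)^{-7}).$$
Taylor's formula to second order gives the identity, with $|R(x)|\le CL^{-1}\big(\omega(x)+(1+|x|)^{-5}\big)$.

(c) Note that $\omega/G\le CG/L$. Put $n=1+|x|$, and let $C_0$ be a large constant. For $|y|>C_0n$ the indicator equals 1, and $|G(x-y)-G(y)|\le Cn|y|^{-3}$. These terms sum to $O(1/L)$.

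For $|y|\le C_0n$, use $\min(G(y),G(x-y))\le Cn^{-2}$. Where the indicator equals 1, use also $G(y)\le G(x)\le Cn^{-2}$. Since $\sum_{|y|\le Cn}G(y)=O(n^2)$, these terms also sum to $O(1/L)$. ∎

### Upper bound

The explicit function $I_4$ is continuous and convex, with its minimum at $\rho$. It therefore suffices to treat closed intervals $\mathcal C$.

Take a sequence along which $-b^{-1}\log\mathbb P(T_t/t\in\mathcal C)\to\mathcal I<\infty$, and let $\mathbb Q$ be the conditioned law. Put
$$m(x)=\frac1t\int_0^t\mathbb E_{\mathbb Q}\eta_s(x)\,ds.$$
By (14), along a subsequence,
$$m(0)\to\alpha\in\mathcal C,\qquad\sum_x\omega(x)m(x)\delta_{\tau(x)}\Rightarrow U(r)\,dr,\qquad0\le U\le1.$$

*The linear term.* By (3), (8) and Lemma 8(a), we have $b^{-1}\mathbb E_{\mathbb Q}Z(H_1)\to\alpha-\rho$.

If $F$ is smooth and vanishes near 1, then $\sum_x|GF(\tau)|=o(t)$. The definition of $M$ then gives
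$$b^{-1}\mathbb E_{\mathbb Q}Z(H_F)=-\sum_xm\,\Delta[GF(\tau)]+o(1).$$
Combine these two facts with Lemma 8(b). For every smooth $F$ that is constant near 1,
$$b^{-1}\mathbb E_{\mathbb Q}Z(H_F)\to F(0)\alpha-F(1)\rho+\int_0^1F'U.$$

*The quadratic term.* Put $m'=t^{-1}\int_0^t\bar v_s\,ds=P_\ell m+O(\ell/t)$. By concavity,
$$b^{-1}\sigma\iint H_F^2\chi(\bar v)\le\beta\sum_x\omega F(\tau)^2\chi(m').$$

Let $\psi$ be smooth and vanish near 1, and put $f=\omega\psi(\tau)$. The nearest-neighbour differences of $f$ are $O(L^{-1}(1+|x|)^{-5})$. Hence
$$\sum|P_\ell f-f|\le\ell\sum|\Delta f|=O(\ell/L)\to0.$$
Together with (14), this shows that $\sum_x\omega m'\delta_\tau$ also converges to $U\,dr$.

For continuous $W$, use the tangent bound $\chi(m')\le W(\tau)^2+(1-2W(\tau))m'$. Pass to the limit, and then let $W\to U$ in $L^2$. This gives
$$\limsup\sum_x\omega F(\tau)^2\chi(m')\le\int_0^1F^2\chi(U).$$

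*Conclusion.* Inequality (7) now yields
$$F(0)\alpha-F(1)\rho+\int_0^1F'U\le\mathcal I+\beta\int_0^1F^2\chi(U).\tag{15}$$
By density, (15) holds for all $F$ in the Sobolev space $W^{1,2}(0,1)$. Replacing $F$ by its multiples shows that the left side is a linear functional bounded in the $L^2$ norm. Hence $U\in W^{1,2}$, with $U(0)=\alpha$ and $U(1)=\rho$, and the left side equals $-\int FU'$.

Optimizing over $F\in L^2$ and using Cauchy–Schwarz, we obtain for each $\varepsilon>0$
$$\mathcal I\ge\int_0^1\frac{U'^2}{4\beta(\chi(U)+\varepsilon)}\ge\frac1\beta\Big(\int_\rho^\alpha\frac{du}{2\sqrt{\chi(u)+\varepsilon}}\Big)^2.$$
Letting $\varepsilon\downarrow0$ gives $\mathcal I\ge I_4(\alpha)\ge\inf_{\mathcal C}I_4$.

### Lower bound

By continuity of $I_4$, it suffices to treat neighbourhoods of a point $\alpha\in(0,1)$. Put
$$U(r)=\sin^2\big((1-r)\arcsin\sqrt\alpha+r\arcsin\sqrt\rho\big),\qquad F=-\frac{U'}{2\beta\chi(U)}.$$
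Use the tilt $H=H_F1\{s\ge\ell\}$ and the kernel $u(s,x)=U(\tau(x)\wedge1)$. Then $|H|\le C\omega/G$, so Lemma 8(c) gives $\sigma\|\mathcal G|H|\|_\infty=O(1)$. For $\ell\le s\le t$,
$$2\sigma H\chi(u)=-\,\omega\,U'(\tau)/G.$$

Fix $\delta\in(0,1)$, and let $s\in[\delta t,t]$ and $x\in B$. Since $\sum_BG=O(t)$,
$$\sum_y(G-g_{s/2})(x-y)\frac{\omega(y)}{G(y)}\le\frac C{\delta L}.\tag{16}$$
By (14), (16) and Lemma 8(c), uniformly in such $(s,x)$,
$$\rho+2\sigma\mathcal G[H\chi(u)](s,x)=\rho-\int_{\tau(x)}^1U'+o(1)=u(s,x)+o(1).$$

Define
$$e^*(\delta,r)=\sup\{e(s,x):\ \delta t\le s\le t,\ x\in B,\ \tau(x)\ge r\},$$
with $\sup\emptyset=0$. This function is at most 1 and is nonincreasing in $r$.

Apply Proposition 5(a). By (16), times before $s/2$ contribute $o(1)$ to $\mathcal G[|H|e](s,x)$. For the remaining times use Lemma 8(c), and then (14) with the monotonicity of $e^*$. Uniformly in $r$,
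$$e^*(\delta,r)\le o(1)+C\sum_{\tau(y)\ge r}\omega(y)e^*(\delta/2,\tau(y))\le o(1)+C\int_r^1e^*(\delta/2,r')\,dr'.$$
The constant $C$ does not depend on $\delta$. Iterating $n$ times gives $\limsup_te^*(\delta,0)\le C^n/n!$, so $e^*(\delta,0)\to0$.

Since $\sigma\iint H^2e\le Cb(\delta+e^*(\delta,0))$ for every $\delta$, Proposition 5(b) applies. Take $H'=g^t/L$ and use Lemma 8(a). In $\mathbb Q$-probability,
$$T_t/t-\rho\to2\beta\int_0^1F\chi(U)=\alpha-\rho.$$
Also,
$$b^{-1}\operatorname{Ent}(\mathbb Q\mid\mathbb P)\to\beta\int_0^1F^2\chi(U)=I_4(\alpha).$$
Inequality (11) completes the proof for $d=4$. ∎

## 5. Dimensions $d\ge5$

We use Harris's theorem [L, Section II.2]: for an attractive spin system with a positively correlated initial law, increasing functions of $(\eta_{s_1},\dots,\eta_{s_n})$ are positively correlated. This applies to $\nu_\rho$ and to its long-time limit $\mu_\rho$. By Riemann approximation, it extends to occupation times of intervals.

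**Stationary case.** Put $f_t(\alpha)=-\log\mathbb P(T_t\ge\alpha t)$. With probability $\rho e^{-t}$ the origin starts at 1 and is never updated, so $f_t\le t+\log(1/\rho)$ on $[0,1]$. Positive correlations give
$$f_{t+s}\Big(\frac{t\alpha+s\alpha'}{t+s}\Big)\le f_t(\alpha)+f_s(\alpha').$$
Thus $I^+=\lim f_t/t$ exists and is bounded, convex and nondecreasing. Define $I^-$ in the same way from the lower tails.

Since $g^t\le G(0)$ and
$$\|g^t\|_2^2\le C\int_0^t\!\int_0^t(1+|r-r'|)^{1-d/2}\,dr\,dr'\le Ct,$$
formulas (1) and (3) give $\mathbb Ee^{\theta(T_t-\rho t)}\le e^{C\theta^2t}$ for $|\theta|\le1$. So $I^+$ vanishes on $[0,\rho]$ and is positive, hence strictly increasing, on $(\rho,1)$. The symmetric statements hold for $I^-$.

Set $I_d=I^++I^-$ on $(0,1)$ and extend it continuously to $[0,1]$. The tail asymptotics give the LDP upper bound. Subtracting two tails and using strict monotonicity gives the lower bound.

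**Product case.** Given the graphical construction, $T_t=\sum_xO_x\eta_0(x)$, with weights $O_x\ge0$ that are independent of $\eta_0$. Positive correlations of $\mu_\rho$ therefore give
$$\mathbb E_{\nu_\rho}e^{\theta T_t}\le\mathbb E_{\mu_\rho}e^{\theta T_t}\qquad(\theta\in\mathbb R).$$
Varadhan's lemma, Chernoff's bound and convexity of $I_d$ give the same tail upper bounds as in the stationary case.

For the lower bound, take $\rho<\alpha<\alpha'<\alpha''<1$ and a block length $n$. For large $t$, positive correlations give
$$\mathbb P_{\nu_\rho}(T_t\ge\alpha t)\ge\prod_{0\le k<\lfloor t/n\rfloor}\mathbb P_{\nu_\rho}\big(T_{(k+1)n}-T_{kn}>\alpha'n\big).$$
Each factor is positive. Since $\eta_s$ converges in law to $\mu_\rho$, the factors have lower limit at least $e^{-f_n(\alpha'')}$ as $k\to\infty$. Let $t\to\infty$, then $n\to\infty$, and then $\alpha''\downarrow\alpha$. This gives the matching bound for upper tails, and lower tails are symmetric. The LDP follows as before, which completes the proof of Theorem 1. ∎
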